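\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oU}{\overline{U}}
\newcommand{\tvarphi}{\widetilde{\varphi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Equilibrium states for subharmonic potentials]{Equilibrium states of rational maps for subharmonic potentials}
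\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no complex polynomial has a phase transition for a H{\"o}lder continuous subharmonic potential.
At every temperature such a potential is hyperbolic, its equilibrium state is unique and exponentially mixing, and the pressure is real analytic.
Nothing is assumed about the critical orbits, the neutral cycles, or the size of the potential, and there is a version for every rational map.
The sign of the Laplacian matters: we find quadratic polynomials with only repelling cycles for which a smooth superharmonic potential has a phase transition.
We also find a rational map without neutral cycles for which a real analytic potential has one.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the absence of phase transitions for complex rational maps that need not have any form of expansion.
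Let~$f$ be a rational map of degree at least~$2$ with Julia set~$J(f)$, and denote by~$P(f, \varphi)$ the pressure of a continuous potential~$\varphi : J(f) \to \R$.
The potential is \emph{hyperbolic for~$f$} if for some integer~$n \ge 1$ the Birkhoff sum $S_n(\varphi) := \sum_{j = 0}^{n - 1} \varphi \circ f^j$ satisfies
\begin{equation}
\label{e:hyperbolic}
\sup_{J(f)} \frac{1}{n} S_n(\varphi) < P(f, \varphi).
\end{equation}
A hyperbolic H{\"o}lder continuous potential behaves as if the map were uniformly expanding.
This is the outcome of work of Denker, Haydn, Przytycki, Szostakiewicz, Urba{\'n}ski, and Zdunik~\cite{DenUrb91,Prz90,DenPrzUrb96,Hay99,SzoUrbZdu15}; see the survey~\cite[\S3]{Prz18}.
Li and Rivera-Letelier developed the corresponding theory for interval maps in~\cite{LiRiv14a}.

The difficulty is to decide whether~\eqref{e:hyperbolic} holds.
It does when the oscillation of~$\varphi$ is less than~$\log \deg(f)$, that is, at high temperature.
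The known criteria that reach all temperatures ask for some expansion of the map.
Inoquio-Renteria and Rivera-Letelier showed that every H{\"o}lder continuous potential is hyperbolic if every invariant measure on~$J(f)$ has a positive Lyapunov exponent~\cite{InoRiv12}.
Li and Rivera-Letelier proved hyperbolicity when the pull-backs of small balls shrink at a sufficiently fast polynomial rate~\cite{LiRiv14b}.
Neither criterion applies to a map with a parabolic point, a Cremer point, or a Siegel disk, nor to a general infinitely renormalizable polynomial.
For recent work on maps with neutral cycles, see~\cite{CorRiv25,HunTho26}.
In~\cite[\S1.1]{LiRiv14b} it is asked which phase transitions a smooth one-dimensional map can have among H{\"o}lder continuous potentials, in particular when it has no neutral cycle.

Here we show that expansion of the map can be replaced by a one-sided bound on the Laplacian of the potential.
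For \emph{every} polynomial, every H{\"o}lder continuous subharmonic potential is hyperbolic, and a similar statement holds for every rational map.
In the opposite direction, we produce phase transitions for smooth, and even real analytic, potentials of rational maps without neutral cycles.

The closest precedent we know of is the theorem of Makarov and Smirnov~\cite{MakSmi00} on the potential~$t \log |Df|$ with~$t > 0$, which is subharmonic when~$f$ is a polynomial.
They show, for an arbitrary rational map, that its phase transitions can only come from finite exceptional sets.
That potential is in general unbounded and their proof uses Sobolev spaces, so neither result contains the other.
Pluripotential theory was applied to transfer operators with H{\"o}lder continuous weights by Bianchi and Dinh~\cite{BiaDin23}, for potentials of small oscillation.

We fix notation in~\S\ref{ss:notation}, introduce the property on which the paper rests in~\S\ref{ss:distortion}, and state the results in~\S\ref{ss:results}.

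\subsection{Rational maps and pressure}
\label{ss:notation}
Unless we say otherwise, distances, balls, and derivatives on the Riemann sphere~$\CC$ refer to the spherical metric.
Write~$\cM(f)$ for the set of invariant Borel probability measures on~$J(f)$, and~$h_\nu(f)$ for the entropy of such a measure~$\nu$.
For a function~$\varphi$ that is continuous on~$J(f)$, put
$$ P(f, \varphi) := \sup_{\nu \in \cM(f)} \left( h_\nu(f) + \int \varphi \, d\nu \right)
\quad \text{and} \quad
Q(f, \varphi) := \max_{\nu \in \cM(f)} \int \varphi \, d\nu. $$
The measures realizing the first supremum are the \emph{equilibrium states} of~$\varphi$.
By~\cite[Proposition~3.1]{InoRiv12},
\begin{equation}
\label{e:max average}
Q(f, \varphi) = \lim_{n \to + \infty} \frac{1}{n} \max_{J(f)} S_n(\varphi),
\end{equation}
and~$\varphi$ is hyperbolic if and only if $Q(f, \varphi) < P(f, \varphi)$.

We denote by~$\mu_f$ the measure of maximal entropy of~$f$, and normalize the Laplacian~$dd^c$ so that $dd^c \log |z| = \delta_0$ on~$\C$.
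Recall that $f^* \mu_f = \deg(f) \, \mu_f$, and that on every ball whose closure is not all of~$\CC$ we can write $\mu_f = dd^c g$ with~$g$ bounded and H{\"o}lder continuous~\cite{DinSib10}.

\subsection{Subharmonic distortion}
\label{ss:distortion}
A connected open subset~$U$ of~$\CC$ is \emph{admissible for~$f$} if it contains~$J(f)$ and $f^{-1}(\oU) \subset U$.
The whole sphere is admissible, and so is every large disk centered at~$0$ when~$f$ is a polynomial.

\begin{defi}
\label{d:distortion}
Let~$U$ be admissible for~$f$.
A continuous function $\varphi : \oU \to \R$ has \emph{subharmonic distortion} if for each point of~$U$ there are a ball~$B \subset U$ centered at it and a constant~$C$ with the following property.
For every~$n \ge 1$ there is a subharmonic function~$v$ on~$f^{-n}(B)$ such that $|S_n(\varphi) - v| \le C$.
\end{defi}

Requiring~$v$ to be locally constant gives the usual bounded distortion property.
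Definition~\ref{d:distortion} is much weaker: it allows the pull-backs of~$B$ to stay large, and the oscillation of~$S_n(\varphi)$ on them to grow linearly with~$n$.
It is preserved by adding a constant to~$\varphi$, and by multiplying~$\varphi$ by a nonnegative number.

\subsection{Statement of results}
\label{ss:results}
We begin with the general criterion.

\begin{theoalph}
\label{t:criterion}
Let~$f$ be a rational map of degree at least~$2$ and let~$U$ be admissible for~$f$.
If $\varphi : \oU \to \R$ has subharmonic distortion and is H{\"o}lder continuous on a neighborhood of~$J(f)$, then~$\varphi$ is hyperbolic for~$f$.
\end{theoalph}

Our main result follows from this criterion and the known theory of hyperbolic potentials.

\begin{theoalph}
\label{t:main}
Let~$f$ be a rational map of degree at least~$2$ and~$\varphi$ a H{\"o}lder continuous real function.
Suppose that one of the following holds:
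\begin{enumerate}
\item[1.]
$f$ is a polynomial, and~$\varphi$ is defined and subharmonic on a neighborhood of its filled Julia set;
\item[2.]
$\varphi$ is defined on~$\CC$, and $dd^c \varphi \ge - A \mu_f$ for some constant~$A \ge 0$.
\end{enumerate}
Then we have the following conclusions.
\begin{description}
\item[Hyperbolicity]
For every~$t \ge 0$, the potential~$t \varphi$ is hyperbolic for~$f$.
\item[Equilibrium state]
For every~$t \ge 0$, the potential~$t\varphi$ has a unique equilibrium state.
It has positive entropy, and its correlations decay exponentially for Lipschitz observables.
\item[Real analyticity of pressure]
The function $t \mapsto P(f, t \varphi)$ is real analytic on a neighborhood of~$[0, + \infty)$.
\end{description}
\end{theoalph}

For instance, the first case applies to~$|z|^2$ and to~$\log(1 + |z|^2)$ for every parameter in the quadratic family.
The second applies to the solution of $dd^c \varphi = \sigma - \mu_f$, for any probability measure~$\sigma$ with H{\"o}lder continuous local potentials.

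If~$\varphi$ is harmonic, then the first case applies to both~$\varphi$ and~$-\varphi$.
The filled Julia set of a polynomial has connected complement, so by the Walsh--Lebesgue theorem harmonic polynomials are uniformly dense in the continuous functions on its boundary~\cite[\S6.3]{Ran95}.
We thus obtain a dense linear space of potentials that is free of phase transitions, and it is the same space for all polynomials.

\begin{coro}
\label{c:harmonic}
Let~$f$ be a polynomial of degree at least~$2$.
The real parts of complex polynomials form a dense linear subspace of~$C(J(f), \R)$.
Each element~$\varphi$ of this subspace is hyperbolic for~$f$ and has a unique equilibrium state, which is exponentially mixing, and $t \mapsto P(f, t\varphi)$ is real analytic on~$\R$.
\end{coro}

The next result shows that the hypothesis on the Laplacian cannot be traded for smoothness, even when there are no neutral cycles.

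\begin{theoalph}
\label{t:examples}
\
\begin{enumerate}
\item[1.]
There is a dense set of parameters~$c$ in the boundary of the Mandelbrot set for which $f_c(z) := z^2 + c$ has only repelling cycles in~$\C$, and there is a subharmonic function $\psi : \C \to \R$ of class~$C^\infty$ such that
$$ P(f_c, t \psi) = Q(f_c, t\psi) = 0 \quad \text{for every } t \le -2. $$
\item[2.]
There is~$\theta$ in~$\R$ such that all the cycles of
$$ f(z) := e^{2\pi i \theta} z^2 \frac{z - 4}{1 - 4z} $$
are repelling, except for the superattracting fixed points~$0$ and~$\infty$, and there is a real analytic function $\varphi : \CC \to \R$ such that
$$ P(f, t \varphi) = Q(f, t \varphi) = 0 \quad \text{for every } t \ge 1. $$
\end{enumerate}
\end{theoalph}

The pressure at~$t = 0$ is positive, so in both cases the pressure function fails to be real analytic on~$\R$.
Thus phase transitions without neutral cycles, whose existence was raised in~\cite[\S1.1]{LiRiv14b}, do occur for rational maps.
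The maps themselves come from classical constructions: the cascades of satellite bifurcations of Douady and Hubbard~\cite{Mil00,Sor00}, and Arnold's construction of circle maps that are not linearizable, applied to Herman's Blaschke products~\cite[\S15]{Mil06}.
Invariant measures of zero Lyapunov exponent for maps of the first kind are studied by Levin and Przytycki in~\cite{LevPrz22}.
We do not address the problem on real Fibonacci maps posed in~\cite{LiRiv14b}, and we do not characterize the maps for which all H{\"o}lder continuous potentials are hyperbolic.

Theorem~\ref{t:criterion} also contains the complex case of the Main Theorem of~\cite{LiRiv14b}, and extends it to slower rates of shrinking; see Appendix~\ref{s:shrinking}.

\subsection{Organization}
The proof of Theorem~\ref{t:criterion} sets two estimates against each other.
Both concern the ratio between the maximum and the minimum on~$J(f)$ of the $n$-th iterate of the transfer operator applied to the constant function~$1$.
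In~\S\ref{s:preimages} we show that for a potential that is not hyperbolic this ratio cannot often be as small as~$n^{3/4}$.
After some potential theory in~\S\ref{s:subharmonic}, we show in~\S\ref{s:harnack} that it is often that small at the critical temperature.

The reason is the following.
Subharmonicity controls the iterates only on average, and Koebe's theorem turns averages into pointwise values only away from the critical values.
We meet both requirements by using about~$\sqrt{n}$ preimages of a given point, at the scale~$\exp(-\sqrt{n})$.
This is enough points for potential theory to see them, and too many for the critical orbits to visit them all in time~$n$.
At the critical temperature, reaching that many preimages costs a factor close to~$\sqrt{n}$.

Theorems~\ref{t:criterion} and~\ref{t:main} are proved in~\S\ref{s:proofs}, and Theorem~\ref{t:examples} in~\S\ref{s:examples}.

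\section{Iterated preimages}
\label{s:preimages}
In this section and the next two, $f$ is a rational map of degree~$d \ge 2$, the set~$U$ is admissible for~$f$, and $\varphi : \oU \to \R$ is continuous, and H{\"o}lder continuous of exponent~$\alpha$ near~$J := J(f)$.
We write~$P(\cdot)$ and~$Q(\cdot)$ for~$P(f, \cdot)$ and~$Q(f, \cdot)$.

For~$n \ge 0$ and~$z$ in~$\oU$, put
$$ u_n(z) := \log \sum_{y \in f^{-n}(z)} \exp(S_n(\varphi)(y))
\quad \text{and} \quad
\omega_n := \max_J u_n - \min_J u_n. $$
Preimages are always counted with multiplicity, so~$u_n$ is continuous.
We have~$u_0 = 0$ and
\begin{equation}
\label{e:cocycle}
\exp(u_{n + k}(z)) = \sum_{y \in f^{-k}(z)} \exp \left( S_k(\varphi)(y) + u_n(y) \right).
\end{equation}
Hence~$\max_J u_n$ is subadditive in~$n$, and~$\min_J u_n$ is superadditive.
We use Przytycki's inequality~\cite[Lemma~4]{Prz90},
\begin{equation}
\label{e:tree}
\limsup_{n \to + \infty} \frac{1}{n} \max_J u_n \le P(\varphi).
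\end{equation}
Multiplicities do not affect it: no critical point in~$J$ is periodic, so the local degrees of the iterates of~$f$ are bounded on~$J$.

The first of our two estimates is the following.

\begin{prop}
\label{p:oscillation}
If $P(\varphi) = Q(\varphi) = 0$, then there is~$\kappa > 0$ such that for every~$n \ge 1$,
$$ \kappa \sum_{k = 0}^{n - 1} \exp(- \omega_k) \le \omega_n. $$
\end{prop}
\begin{proof}
Put $V := \max_J \varphi - \min_J \varphi$, and let~$\mu$ in~$\cM(f)$ satisfy $\int \varphi \, d\mu = 0$.
For~$x$ in~$J$, the list of the~$d$ preimages of~$f(x)$ consists of~$x$ and at least one more entry, which lies in~$J$.
So~\eqref{e:cocycle} gives
$$ u_{k + 1}(f(x)) \ge \varphi(x) + u_k(x) + \log \left( 1 + e^{- V - \omega_k} \right)
\ge \varphi(x) + u_k(x) + \tfrac{1}{2} e^{- V - \omega_k}. $$
Integrate with respect to~$\mu$ and sum over~$k$.
With $\kappa := e^{-V}/2$, we get
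$$ \kappa \sum_{k = 0}^{n - 1} \exp(-\omega_k) \le \int u_n \, d\mu \le \min_J u_n + \omega_n. $$
Finally, superadditivity and~\eqref{e:tree} imply $\min_J u_n \le n P(\varphi) = 0$.
\end{proof}

For the second estimate we need a way to produce many preimages at a low cost.
We take them from an expanding repeller given by Katok's theory, as is done for a different purpose in~\cite[\S2]{LiRiv14a}.

\begin{lemm}
\label{l:horseshoe}
Suppose $Q(\varphi) = 0 < P(\frac{3}{4} \varphi)$, and let~$\delta_0 > 0$.
Then there are~$x_0$ in~$J$, $\delta$ in~$(0, \delta_0)$, integers~$m \ge 1$ and~$M \ge 2$, and holomorphic inverse branches
$$ g_1, \ldots, g_M : B(x_0, 3\delta) \to B(x_0, \delta/2) $$
of~$f^m$ with pairwise disjoint images, on each of which
$$ S_m(\varphi) \ge - \tfrac{4}{3} \log M. $$
\end{lemm}
\begin{proof}
\partn{1}
Take an ergodic~$\nu$ in~$\cM(f)$ with $h_\nu(f) + \frac{3}{4} \int \varphi \, d\nu > 0$.
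Its entropy is positive because~$Q(\varphi) = 0$, so its Lyapunov exponent is positive by Ruelle's inequality.
For such a measure, \cite[Theorem~11.6.1]{PrzUrb10} gives compact forward invariant sets~$X \subset J$, on which~$f$ is open, transitive, and uniformly expanding, and whose pressure for~$\frac{3}{4}\varphi$ exceeds any given number less than $h_\nu(f) + \frac{3}{4} \int \varphi \, d\nu$.
Fix one whose pressure~$p$ is positive.
By~\cite[Proposition~4.4.3]{PrzUrb10}, for every~$x$ in~$X$ we have
\begin{equation}
\label{e:repeller}
\lim_{k \to + \infty} \frac{1}{k} \log \sum_{y \in X \cap f^{-k}(x)} \exp \left( \tfrac{3}{4} S_k(\varphi)(y) \right) = p.
\end{equation}
By uniform expansion and H{\"o}lder continuity, there are~$\delta$ in~$(0, \delta_0)$ and~$C > 0$ with the following property.
For~$k \ge 1$ and~$y$ in~$X$, the branch~$g_{y, k}$ of~$f^{-k}$ sending~$f^k(y)$ to~$y$ is defined on~$B(f^k(y), 3\delta)$, and~$S_k(\varphi)$ varies by at most~$C$ on its image.
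Moreover, the diameter of this image tends to~$0$ as~$k \to + \infty$, uniformly in~$y$.

\partn{2}
Let~$F$ be a finite $(\delta/4)$-dense subset of~$X$, and let~$k$ be large.
Given~$x$ in~$F$, sort the points~$y$ of~$X \cap f^{-k}(x)$ according to a nearest point of~$F$ and to the integer part of~$S_k(\varphi)(y)$.
There are~$O(k)$ classes.
By~\eqref{e:repeller} one of them, say~$Y_x$, satisfies
$$ \# Y_x \cdot \exp \left( \tfrac{3}{4} s_x \right) \ge \exp(kp/2),
\quad \text{where } s_x := \max_{Y_x} S_k(\varphi). $$
Let~$x'$ be the point of~$F$ attached to this class.
By~\eqref{e:max average} we have $s_x \le kp/2$ for large~$k$, so~$\# Y_x \ge 2$.
Also for large~$k$, and for each~$y$ in~$Y_x$, the branch~$g_{y,k}$ maps~$B(x, 3\delta)$ into~$B(x', \delta/2)$, and on its image
$$ S_k(\varphi) \ge s_x - 1 - C \ge - \tfrac{4}{3} \log \# Y_x + \tfrac{2}{3} kp - 1 - C \ge - \tfrac{4}{3} \log \# Y_x. $$

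\partn{3}
The map~$x \mapsto x'$ of the finite set~$F$ has a cycle $x_0, \ldots, x_{q - 1}$.
Composing the branches from part~2 along this cycle in all possible ways, we obtain $M := \prod_{i} \# Y_{x_i}$ inverse branches of~$f^{qk}$ from~$B(x_0, 3\delta)$ to~$B(x_0, \delta/2)$.
They satisfy the required inequality with~$m := qk$.
Distinct inverse branches of an iterate on a ball have disjoint images, so distinct compositions have disjoint images.
\end{proof}

\section{Subharmonic functions}
\label{s:subharmonic}
We now assume that~$\varphi$ has subharmonic distortion.
The aim of this section is to show that, for many~$n$, the function~$u_n$ is on average within a bounded distance of its maximum.

\begin{lemm}
\label{l:push}
Let~$B$ and~$C$ be as in Definition~\ref{d:distortion}.
Then for each~$n \ge 1$ there is a subharmonic function~$\widehat{v}$ on~$B$ such that $|u_n - \widehat{v}| \le C$.
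\end{lemm}
\begin{proof}
Let~$v$ be as in Definition~\ref{d:distortion}.
For~$z$ in~$B$ that is not a critical value of~$f^n$, put $\widehat{v}(z) := \log \sum_{y \in f^{-n}(z)} \exp(v(y))$.
The function $(a_i) \mapsto \log \sum_i \exp(a_i)$ is convex and increasing in each variable, so~$\widehat{v}$ is subharmonic.
It is within~$C$ of the continuous function~$u_n$.
So it extends subharmonically across the finitely many critical values, by taking upper limits, and the bound persists.
\end{proof}

Put $C_0 := \log d + \max_{\oU} |\varphi|$ and $Z := f^{-1}(\oU)$, which is a compact subset of~$U$.
For~$n \ge 1$ put
$$ b_n := \max_{\oU} u_n, $$
and call~$n$ \emph{regular} if $\max_Z u_n \ge b_n - 8 C_0$.
When~$U = \CC$, every~$n$ is regular.

\begin{lemm}
\label{l:regular}
\
\begin{enumerate}
\item[1.]
For every~$N \ge 1$, at least half of the integers in~$[N, 2N)$ are regular.
\item[2.]
For every ball~$D \subset U$ there is a constant~$C_D$ such that $\sup_D u_n \ge b_n - C_D$ for every regular~$n$.
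\end{enumerate}
\end{lemm}
\begin{proof}
\partn{1}
We have $|b_n| \le n C_0$, and~\eqref{e:cocycle} gives $b_{n + 1} \le \max_Z u_n + C_0$.
Therefore
$$ \sum_{n = N}^{2N - 1} \left( b_n - \max_Z u_n \right) \le b_N - b_{2N} + N C_0 \le 4 N C_0. $$
The terms are nonnegative, so at most half of them exceed~$8C_0$.

\partn{2}
Suppose not.
Then there is a sequence of regular integers~$(n_i)$ such that $w_i := u_{n_i} - b_{n_i}$ tends to~$- \infty$ uniformly on~$D$.
Let~$\Omega$ be the nonempty open set of points of~$U$ near which~$w_i \to - \infty$ uniformly.

Consider a point~$x$ of~$U \cap \overline{\Omega}$.
By Lemma~\ref{l:push}, on some ball~$B$ centered at~$x$ the functions~$w_i \le 0$ are at a uniformly bounded distance from subharmonic functions~$v_i$.
A sequence of subharmonic functions on~$B$ that is uniformly bounded above either tends to~$-\infty$ locally uniformly, or has a subsequence converging in~$L^1_{\mathrm{loc}}$, see~\cite[Theorem~3.2.12]{Hor94}.
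The second alternative is impossible for~$(v_i)$ because~$B$ meets~$\Omega$.
So~$x$ is in~$\Omega$.

Since~$U$ is connected, we get~$\Omega = U$.
Thus~$w_i \to - \infty$ uniformly on~$Z$, which contradicts the regularity of the~$n_i$.
\end{proof}

The next lemma is standard potential theory in the unit disk~$\D$.

\begin{lemm}
\label{l:potential}
For each~$r$ in~$(0, 1)$ and~$C > 0$ there is~$C' > 0$ with the following property.
Let~$v \le 0$ be subharmonic on~$\D$, with $\max_{|z| \le r} v \ge - C$.
Let~$\sigma$ be a probability measure on~$\{ |z| \le r \}$ such that
$$ \int \log \frac{1}{|z - \zeta|} \, d\sigma(z) \le C \quad \text{for every } \zeta \in \D. $$
Then $\int v \, d\sigma \ge - C'$.
\end{lemm}
\begin{proof}
By the Riesz representation~\cite[\S4.5]{Ran95}, we have $- v = h + \int G(\cdot, \zeta) \, d\eta(\zeta)$, where~$h \ge 0$ is harmonic, $\eta$ is a positive measure, and
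$$ G(z, \zeta) := \log \left| \frac{1 - \overline{\zeta} z}{z - \zeta} \right|
= \frac{1}{2} \log \left( 1 + \frac{(1 - |z|^2)(1 - |\zeta|^2)}{|z - \zeta|^2} \right). $$
All the constants below depend only on~$r$ and~$C$.
For~$|z| \le r$, the second expression shows that~$G(z, \zeta)$ is at least a positive constant times~$1 - |\zeta|$.
Evaluating at a point of~$\{|z| \le r\}$ where~$v \ge -C$, we bound $\int (1 - |\zeta|) \, d\eta$.
By Harnack's inequality we also bound~$h$ on~$\{ |z| \le r \}$.

It remains to see that $\int G(z, \zeta) \, d\sigma(z)$ is at most a constant times~$1 - |\zeta|$.
For $|\zeta| \ge (1 + r)/2$ this follows from the second expression for~$G$.
For $|\zeta| \le (1 + r)/2$ it follows from $G(z, \zeta) \le \log 2 - \log |z - \zeta|$ and the hypothesis on~$\sigma$.
\end{proof}

\section{A Harnack inequality at the critical temperature}
\label{s:harnack}
This section contains the second estimate.

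\begin{prop}
\label{p:harnack}
Suppose that~$\varphi$ has subharmonic distortion and that
$$ P(\varphi) = Q(\varphi) = 0 < P \left( \tfrac{3}{4} \varphi \right). $$
Then for every sufficiently large integer~$N$ there are at least~$N/2$ integers~$n \ge N$ such that
$$ \omega_n \le \tfrac{3}{4} \log N. $$
\end{prop}

Fix a Lipschitz constant~$\Lambda \ge 2$ for~$f$ on~$\CC$.
Staying away from the first~$n$ points of the critical orbits in order to apply Koebe's theorem is a familiar device, as in the use of safe points for the geometric pressure~\cite{PrzUrb10}.
Here we cannot choose the base point, so we need the following count.
It says that a critical orbit that comes very close to one preimage of a point must then follow the orbit of that point for a long time, during which it misses most other preimages.

\begin{lemm}
\label{l:count}
Let~$L \ge 2 \log \Lambda$ and put $T := \lfloor L / (2 \log \Lambda) \rfloor$.
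Let~$s \ge 1$ and~$n \ge 1$ be integers, $y_0$ a point of~$\CC$, and~$Y$ a subset of~$f^{-s}(y_0)$ whose points are at mutual distances greater than~$4 e^{-L/2}$.
Then the number of points of~$Y$ within distance~$e^{-L}$ of a critical value of~$f^n$ is at most
$$ T + 1 + (2d - 2) \left( \frac{n}{T} + 1 \right) s. $$
\end{lemm}
\begin{proof}
A closed ball of radius~$2e^{-L/2}$ contains at most one point of~$Y$.
So the set~$E$ of points of~$Y$ within distance~$2 e^{-L/2}$ of one of $y_0, f(y_0), \ldots, f^T(y_0)$ has at most~$T + 1$ elements.

The critical values of~$f^n$ are the points~$f^j(c)$, where~$c$ is one of the at most~$2d - 2$ critical points of~$f$ and~$1 \le j \le n$.
Say that~$c$ \emph{visits}~$y$ at time~$j$ if $\dist(f^j(c), y) \le e^{-L}$.
Divide~$\{ 1, \ldots, n \}$ into at most~$n/T + 1$ blocks, each of at most~$T$ consecutive integers.
It is enough to show that in each block a given~$c$ visits at most~$s$ points of~$Y \setminus E$.

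Let~$j$ be the first time in the block at which~$c$ visits a point~$y$ of~$Y$.
At the times $j, \ldots, j + s - 1$ it visits at most~$s$ points of~$Y$ in total.
For~$s \le i \le T$ we have $f^i(y) = f^{i - s}(y_0)$, and hence
$$ \dist \left( f^{j + i}(c), f^{i - s}(y_0) \right) \le \Lambda^T e^{-L} \le e^{-L/2}. $$
So any point of~$Y$ visited at such a time~$j + i$ belongs to~$E$.
\end{proof}

We also use the spherical form of Koebe's theorem~\cite[\S2]{InoRiv12}.
It states that for all small~$\varrho$, every inverse branch~$g$ of an iterate of~$f$ defined on a ball~$B(x, \varrho)$ has distortion on~$B(x, \varrho/2)$ bounded by a constant depending only on~$f$.
Since~$g$ is injective and the sphere has finite area, there is therefore~$K = K(f)$ such that
\begin{equation}
\label{e:koebe}
|Dg| \le K / \varrho \quad \text{on } B(x, \varrho/2).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:harnack}]
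In parts~1 and~2 we choose a large set of preimages of an arbitrary point~$y$ of~$J$.
In parts~3 and~4 we find one of them at which~$u_n$ is close to its maximum, and in part~5 we conclude.
The constants~$C_1, C_2, \ldots$, the implied constants, and the meaning of ``$N$~large'' do not depend on~$N$, $n$, or~$y$.

\partn{1}
By Lemma~\ref{l:push} and the compactness of~$J$, there are~$\delta_0 > 0$ and~$C_1$ such that every ball of radius~$2\delta_0$ centered in~$J$ is contained in~$U$, and on it each~$u_n$ is within~$C_1$ of a subharmonic function.
We take~$\delta_0$ small.
Apply Lemma~\ref{l:horseshoe}, and put $D := B(x_0, \delta)$.
Identify~$B(x_0, 2\delta)$ with~$\D$ by a M{\"o}bius map.
The resulting Euclidean distance~$|z - z'|$ is comparable to the spherical one, and $\overline{D} \subset \{ |z| < r \}$ for some~$r < 1$.
By part~2 of Lemma~\ref{l:regular}, for every regular~$n$ there is a subharmonic function~$v_n$ on~$\D$ such that
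\begin{equation}
\label{e:vn}
v_n \le u_n - b_n \le 0
\quad \text{and} \quad
\sup_D v_n \ge - C_2.
\end{equation}
Since~$f$ is topologically exact on~$J$, there is~$k_0$ such that $f^{k_0}(D \cap J) = J$.

Let~$N$ be large, let~$\ell$ be the least integer with $M^\ell \ge \sqrt{N} (\log N)^2$, and put
$$ L := \sqrt{N}, \quad \rho := e^{-2L}, \quad k := k_0 + m \ell. $$
As~$N \to + \infty$ we have~$k \to + \infty$, $k = O(\log N)$, and
\begin{equation}
\label{e:ell}
\ell \log M = \left( \tfrac{1}{2} + o(1) \right) \log N.
\end{equation}
Fix a regular~$n$ in~$[N, 2N)$ and a point~$y$ in~$J$.

\partn{2}
Choose~$y_0$ in~$D \cap J$ with $f^{k_0}(y_0) = y$.
For each word $w = w_1 \cdots w_\ell$ in the letters~$1, \ldots, M$, put
$$ y_w := g_{w_1} \circ \cdots \circ g_{w_\ell}(y_0). $$
This point lies in~$D \cap J$, it satisfies~$f^k(y_w) = y$, and by Lemma~\ref{l:horseshoe}
\begin{equation}
\label{e:cost}
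S_k(\varphi)(y_w) \ge - \tfrac{4}{3} \ell \log M - k_0 C_0.
\end{equation}
Let~$\gamma > 0$ be the least distance between two of the disjoint compact sets~$g_i(\overline{D})$.
If~$w$ and~$w'$ first differ in position~$i$, then~$f^{m(i - 1)}$ sends~$y_w$ and~$y_{w'}$ into two different such sets.
Hence
\begin{equation}
\label{e:separation}
\dist(y_w, y_{w'}) \ge \gamma \Lambda^{- m(i - 1)}.
\end{equation}

In particular the~$M^\ell$ points~$y_w$ are at mutual distances at least a fixed negative power of~$N$, which exceeds~$4e^{-L/2}$ for large~$N$.
Apply Lemma~\ref{l:count} with~$s = m\ell$.
The number of words~$w$ for which~$B(y_w, e^{-L})$ contains a critical value of~$f^n$ is then $O(\sqrt{N} \log N)$.
For large~$N$ this is less than~$M^\ell/2$.

\partn{3}
Let~$\sigma$ be the average over all words~$w$ of the normalized arc length on the circle $\{ |z - y_w| = \rho \}$.
For large~$N$ it is supported in~$\{ |z| \le r \}$.
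For~$\zeta$ in~$\D$ we have
$$ \int \log \frac{1}{|z - \zeta|} \, d\sigma(z) = M^{-\ell} \sum_w \log \frac{1}{\max \{ |\zeta - y_w|, \rho \}}. $$
Let~$w^*$ minimize~$|\zeta - y_w|$.
Its term in the sum is at most~$2L$.
At most~$M^{\ell - i + 1}$ words~$w$ first differ from~$w^*$ in position~$i$.
For each of them $|\zeta - y_w| \ge \frac{1}{2} |y_w - y_{w^*}|$, so by~\eqref{e:separation} its term is at most~$C_3 i$.
Since~$M^\ell \ge L$, the integral is at most
$$ 2 L M^{-\ell} + C_3 \sum_{i = 1}^{+ \infty} i M^{1 - i} \le C_4. $$
Lemma~\ref{l:potential} and~\eqref{e:vn} now give $\int v_n \, d\sigma \ge - C_5$.
As~$v_n \le 0$, its mean value is at least~$-2C_5$ on at least half of the circles.

Together with part~2, this gives a word~$w$ and a point~$z$ such that~$B(y_w, e^{-L})$ contains no critical value of~$f^n$, and
\begin{equation}
\label{e:good point}
|z - y_w| = \rho
\quad \text{and} \quad
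u_n(z) \ge b_n - 2C_5.
\end{equation}

\partn{4}
All~$d^n$ inverse branches of~$f^n$ are defined on~$B(y_w, e^{-L})$.
Let~$g$ be one of them and let~$0 \le j < n$.
Then~$f^j \circ g$ is an inverse branch of~$f^{n - j}$, so by~\eqref{e:koebe}
$$ \dist \left( f^j(g(z)), f^j(g(y_w)) \right) \le C_6 e^{L} \rho = C_6 e^{-L}. $$
The point~$f^j(g(y_w))$ is in~$J$, and~$\varphi$ is H{\"o}lder continuous near~$J$.
Thus for large~$N$,
$$ \left| S_n(\varphi)(g(z)) - S_n(\varphi)(g(y_w)) \right| \le C_7 N e^{- \alpha \sqrt{N}} \le 1. $$
Summing over~$g$ and using~\eqref{e:good point}, we obtain $u_n(y_w) \ge b_n - 2C_5 - 1$.

\partn{5}
Keep only the term of~$y_w$ in~\eqref{e:cocycle}.
By part~4, \eqref{e:cost}, and~\eqref{e:ell},
$$ u_{n + k}(y) \ge S_k(\varphi)(y_w) + u_n(y_w) \ge b_n - \left( \tfrac{2}{3} + o(1) \right) \log N. $$
This holds for every~$y$ in~$J$.
On the other hand, subadditivity and~\eqref{e:tree} with~$P(\varphi) = 0$ give
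$$ \max_J u_{n + k} \le b_n + \max_J u_k \le b_n + o(k) = b_n + o(\log N). $$
Hence $\omega_{n + k} \le \frac{3}{4} \log N$ for large~$N$.
The integer~$k$ depends only on~$N$, and by Lemma~\ref{l:regular} there are at least~$N/2$ regular integers~$n$ in~$[N, 2N)$.
The proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{t:criterion} and~\ref{t:main}}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Suppose that~$\varphi$ is not hyperbolic.
After adding a constant we have $P(\varphi) = Q(\varphi) = 0$.
The function~$t \mapsto P(t\varphi)$ is continuous and equals~$\log d$ at~$t = 0$, so it has a least zero~$t_0$ in~$(0, 1]$.
The potential~$t_0 \varphi$ still has subharmonic distortion.
Replacing~$\varphi$ by it, we have
$$ P(\varphi) = Q(\varphi) = 0 < P \left( \tfrac{3}{4} \varphi \right). $$
For large~$N$, Proposition~\ref{p:harnack} provides at least~$N/2$ integers~$n$ with $\omega_n \le \frac{3}{4} \log N$.
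Proposition~\ref{p:oscillation} applied to the largest of them gives
$$ \kappa \left( \frac{N}{2} - 1 \right) N^{-3/4} \le \frac{3}{4} \log N, $$
which is false for large~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In parts~1 and~2 we check the hypothesis of Theorem~\ref{t:criterion} in each case, and in part~3 we derive the conclusions.

\partn{1}
Suppose~$f$ is a polynomial, with filled Julia set~$K(f)$.
Its Green function~$G_f$ is continuous, nonnegative, and subharmonic on~$\C$.
It vanishes exactly on~$K(f)$ and tends to~$+\infty$ at infinity.
Choose~$r > 0$ so that~$\{ G_f \le 2r \}$ lies in the domain of~$\varphi$, and choose~$C > \max_{\{ G_f \le 2r \}} |\varphi|$.
The function $\psi := (2C/r) G_f - C$ is less than~$\varphi$ near~$K(f)$, and greater than~$\varphi$ on~$\{ r \le G_f \le 2r \}$.
So the function equal to~$\max \{ \varphi, \psi \}$ on~$\{ G_f < 2r \}$ and to~$\psi$ on~$\{ G_f > r \}$ is continuous and subharmonic on~$\C$, and agrees with~$\varphi$ near~$K(f)$.
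Replace~$\varphi$ by this function and let~$U$ be a large disk.
Each~$S_n(\varphi)$ is now subharmonic, so~$\varphi$ has subharmonic distortion.

\partn{2}
Suppose $dd^c \varphi \ge - A \mu_f$ on~$\CC$, and take~$U = \CC$.
On a small ball~$B$ write $\mu_f = dd^c g$, with~$g$ bounded and continuous.
The function $v := S_n(\varphi) + A \, g \circ f^n$ is continuous on~$f^{-n}(B)$, and there
$$ dd^c v = \sum_{j = 0}^{n - 1} (f^j)^* dd^c \varphi + A (f^n)^* \mu_f
\ge A \left( d^n - \sum_{j = 0}^{n - 1} d^j \right) \mu_f \ge 0. $$
So~$v$ is subharmonic.
Since $|S_n(\varphi) - v| \le A \sup_B |g|$, the potential~$\varphi$ has subharmonic distortion.

\partn{3}
In both cases, Theorem~\ref{t:criterion} shows that~$t\varphi$ is hyperbolic for every~$t \ge 0$.
A hyperbolic H{\"o}lder continuous potential has a unique equilibrium state, which has positive entropy and is exponentially mixing.
This is stated in~\cite[Main Theorem]{InoRiv12}, where it is deduced from~\cite{DenUrb91,DenPrzUrb96,Hay99}.

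Given~$t_0 \ge 0$, choose~$n$ so that $\tvarphi := \frac{1}{n} S_n(\varphi)$ satisfies $\sup_{J(f)} t_0 \tvarphi < P(f, t_0 \varphi)$.
The function~$\tvarphi$ is H{\"o}lder continuous and has the same integral as~$\varphi$ for each invariant measure.
Thus $P(f, t\tvarphi) = P(f, t\varphi)$ for all~$t$.
By~\cite[\S6]{SzoUrbZdu15}, this function of~$t$ is real analytic on the open set where $\sup_{J(f)} t\tvarphi < P(f, t\tvarphi)$, and that set contains~$t_0$.
\end{proof}

\section{Phase transitions without neutral cycles}
\label{s:examples}
We now prove Theorem~\ref{t:examples}.
The idea is to find an invariant measure of zero Lyapunov exponent whose support avoids the critical points.
The singularities of the geometric potential can then be smoothed out without destroying its phase transition.
In the next lemma, derivatives may be measured in any smooth conformal metric defined near~$J(f)$.

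\begin{lemm}
\label{l:freezing}
Let~$f$ be a rational map of degree at least~$2$, and let~$\mu$ in~$\cM(f)$ satisfy $\int \log |Df| \, d\mu = 0$.
Let~$\varphi$ be a continuous function such that $\varphi \le - 2 \log |Df|$ on~$J(f)$, with equality on the support of~$\mu$.
Then $P(f, t\varphi) = Q(f, t\varphi) = 0$ for every~$t \ge 1$.
\end{lemm}
\begin{proof}
Let~$\nu$ in~$\cM(f)$ be ergodic, with Lyapunov exponent~$\chi$.
Then~$\chi \ge 0$ by~\cite{Prz93}, and $h_\nu(f) \le 2\chi$ by Ruelle's inequality.
So $h_\nu(f) + t \int \varphi \, d\nu \le 2(1 - t) \chi \le 0$.
Thus $P(f, t\varphi) \le 0 = t \int \varphi \, d\mu \le Q(f, t\varphi) \le P(f, t\varphi)$.
\end{proof}

The satellite bifurcation is well known; here is a short proof of the form we need.

\begin{lemm}
\label{l:satellite}
Suppose~$f_c$ has a neutral cycle~$O$ of period~$p$, and let~$\eps > 0$.
Then there is~$c'$ with~$|c' - c| < \eps$ such that~$f_{c'}$ has a neutral cycle of period greater than~$p$, contained in the $\eps$-neighborhood of~$O$.
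\end{lemm}
\begin{proof}
For~$k \ge 1$, consider the algebraic curve $\Gamma_k := \{ (a, z) : f_a^k(z) = z \}$ and the function $\lambda_k(a, z) := (f_a^k)'(z)$ on it.
The defining equation is monic in~$z$, so each irreducible component of~$\Gamma_k$ projects onto the $a$-plane.
All periodic points of~$f_a$ tend to~$\infty$ with~$a$, so~$\lambda_k$ is nonconstant on each component.
Hence~$\lambda_k$ is an open map on each local branch of~$\Gamma_k$.

Given~$z_0$ in~$O$, we can therefore find~$(c_1, z_1)$ in~$\Gamma_p$, as close to~$(c, z_0)$ as we wish, at which~$\lambda_p$ is a root of unity of some prime order~$q$.
The exact period of~$z_1$ is~$p$, and near~$(c_1, z_1)$ the curve~$\Gamma_p$ is a graph $z = z(a)$.
The point~$z_1$ is a multiple root of~$f_{c_1}^{pq}(z) - z$.
For~$a \neq c_1$ close to~$c_1$, the point~$z(a)$ is a simple root of~$f_a^{pq}(z) - z$, because~$\lambda_p$ is nonconstant.
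So~$\Gamma_{pq}$ has a local branch through~$(c_1, z_1)$ other than this graph.

On that branch~$\lambda_{pq}$ is open, and it equals~$1$ at~$(c_1, z_1)$.
So it has modulus~$1$ at points~$(c', z')$ off the graph that are arbitrarily close to~$(c_1, z_1)$.
For such a point, the period of~$z'$ divides~$pq$, is a multiple of~$p$, and is not~$p$.
The cycle of~$z'$ is the one we want.
\end{proof}

\begin{proof}[Proof of part~1 of Theorem~\ref{t:examples}]
The parameters with a neutral cycle form a dense subset of the boundary of the Mandelbrot set~\cite[Chapter~4]{McM94}.
Let~$c_0$ be one of them, with neutral cycle~$O_0$, and choose~$r > 0$ so that $O_0 \subset \{ |z| > r \}$.

A quadratic polynomial has at most one non-repelling cycle in~$\C$.
Moreover, the condition that all cycles of period less than a given integer are repelling is open in the parameter.
So by Lemma~\ref{l:satellite} we can choose inductively parameters~$c_n$, neutral cycles $O_n \subset \{ |z| > r \}$ of~$f_{c_n}$ with strictly increasing periods~$p_n$, and nested closed disks~$\Delta_n$ centered at~$c_n$ with radii tending to~$0$, such that the following holds:
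for every~$a$ in~$\Delta_n$, all cycles of~$f_a$ in~$\C$ of period less than~$p_n$ are repelling.
The disk~$\Delta_0$ can be taken arbitrarily small.

The limit~$c$ of~$(c_n)$ lies in~$\Delta_0$ and in the boundary of the Mandelbrot set, and all cycles of~$f_c$ in~$\C$ are repelling.
In particular, the filled Julia set of~$f_c$ equals~$J(f_c)$.
Let~$\mu$ be a weak* accumulation point of the uniform probability measures on the cycles~$O_n$.
It is invariant by~$f_c$, and has compact support in~$\{ |z| \ge r \}$, so it belongs to~$\cM(f_c)$.
The function~$\log |2z|$ is continuous on~$\{ |z| \ge r \}$ and has average~$0$ on each~$O_n$.
Hence $\int \log |f_c'| \, d\mu = 0$.

Choose a smooth convex function $\Phi : \R \to \R$ that is constant near~$- \infty$ and satisfies $\Phi(s) = s$ for~$s \ge \log (2r)$.
Then~$\Phi$ is nondecreasing and~$\Phi(s) \ge s$ for all~$s$.
So $\psi(z) := \Phi(\log |2z|)$ is smooth and subharmonic on~$\C$, and $\psi \ge \log |f_c'|$ with equality on the support of~$\mu$.
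Apply Lemma~\ref{l:freezing} to~$-2\psi$, using the Euclidean metric.
\end{proof}

\begin{proof}[Proof of part~2 of Theorem~\ref{t:examples}]
Write~$F_\theta$ for the map in the statement.
It commutes with the reflection~$z \mapsto 1/\overline{z}$, and its critical points are~$0$, $\infty$, and the symmetric pair $(19 \pm \sqrt{105})/16$.
It restricts to an orientation preserving diffeomorphism of the unit circle~$S^1$, with a lift to~$\R$ of the form $H_\theta = H_0 + \theta$.
The rotation number~$R(\theta)$ of~$H_\theta$ is a continuous, nondecreasing, and surjective function of~$\theta$; see~\cite[Chapter~I]{dMevSt93} for the facts on circle maps that we use.

\partn{1}
For a rational number~$r = p/q$ in lowest terms, put $\theta_r := \max R^{-1}(r)$.
Then $\theta_{r'} \to \theta_r$ as~$r'$ decreases to~$r$.
At~$\theta = \theta_r$, the function $H_\theta^q(x) - x - p$ has a zero.
It takes no negative value, since otherwise it would still have a zero for slightly larger~$\theta$.
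It is not identically zero, because~$F_\theta^q$ is not the identity.
So~$F_{\theta_r}$ has a parabolic cycle of period~$q$ in~$S^1$, with multiplier~$1$.

This cycle attracts a critical point, and by symmetry it attracts both critical points other than~$0$ and~$\infty$.
Every attracting or parabolic cycle attracts a critical point, and Cremer points and boundaries of Siegel disks lie in the closure of the critical orbits~\cite[\S\S8--11]{Mil06}.
Therefore all cycles other than this one, $0$, and~$\infty$ are repelling.

On the arc between two consecutive periodic points, the iterates of~$F_{\theta_r}^q$ converge pointwise to a discontinuous map.
So the derivatives of the iterates of~$F_{\theta_r}$ are not uniformly bounded on~$S^1$.

\partn{2}
By part~1 we can choose inductively rational numbers~$r_n$ with strictly increasing denominators~$q_n$, and nested compact intervals~$I_n$ centered at~$\theta_{r_n}$ with lengths tending to~$0$, such that two properties hold for every~$\theta$ in~$I_n$:
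\begin{itemize}
\item
all cycles of~$F_\theta$ of period less than~$q_n$, other than~$0$ and~$\infty$, are repelling;
\item
some iterate of~$F_\theta$ has derivative greater than~$n$ at some point of~$S^1$.
\end{itemize}
Let~$\theta$ be the common point of these intervals and put~$f := F_\theta$.
All cycles of~$f$ other than~$0$ and~$\infty$ are repelling.
A circle diffeomorphism with rational rotation number has a non-repelling cycle, so~$R(\theta)$ is irrational.
By Denjoy's theorem~$f$ is minimal on~$S^1$.
The second property shows that~$S^1$ meets~$J(f)$, and hence $S^1 \subset J(f)$.

Let~$\mu$ be an accumulation point of the uniform probability measures on the parabolic cycles of the maps~$F_{\theta_{r_n}}$.
It belongs to~$\cM(f)$, is supported on~$S^1$, and satisfies $\int \log |Df| \, d\mu = 0$.
Since no critical point lies on~$S^1$, the function
$$ \varphi(z) := - \log \left( |Df(z)|^2 + \left( \frac{|z|^2 - 1}{|z|^2 + 1} \right)^2 \right) $$
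is real analytic on~$\CC$.
It satisfies $\varphi \le - 2 \log |Df|$ with equality on~$S^1$, so Lemma~\ref{l:freezing} applies.
\end{proof}

\appendix
\section{Subharmonic distortion and polynomial shrinking}
\label{s:shrinking}
Following~\cite{LiRiv14b}, a rational map~$f$ satisfies the \emph{Polynomial Shrinking Condition with exponent~$\beta > 0$} if there are~$\rho_0 > 0$ and~$C > 0$ such that, for all~$x$ in~$J(f)$ and~$n \ge 1$, every component of~$f^{-n}(B(x, \rho_0))$ has diameter at most~$C n^{-\beta}$.
We say that a function is of class~$C^s$ if~$s \le 1$ and it is H{\"o}lder continuous of exponent~$s$, or if~$1 < s \le 2$ and its derivative is H{\"o}lder continuous of exponent~$s - 1$.

For~$s \le 1$ the following is the complex case of the Main Theorem of~\cite{LiRiv14b}, which needs~$\beta > 1$.
The larger range comes from the fact that affine functions are harmonic.

\begin{coro}
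Let~$f$ be a rational map of degree at least~$2$ satisfying the Polynomial Shrinking Condition with exponent~$\beta > 1/2$, and let~$s$ be in~$(1/\beta, 2]$.
Then every function $\varphi : \CC \to \R$ of class~$C^s$ is hyperbolic for~$f$.
\end{coro}
\begin{proof}
A small attracting petal of a parabolic point, or a small disk near the boundary of a rotation domain, would give pull-backs that do not shrink.
So by Sullivan's classification the Fatou set is the union of the attracting basins.
Choose pairwise disjoint small closed Jordan disks around the attracting periodic points, whose union is mapped into its own interior, and let~$U$ be the complement of this union.
Then~$U$ is admissible and the sets~$f^{-k}(\oU)$ decrease to~$J(f)$.

Hence each point of~$U$ is the center of a ball~$B \subset U$ such that, for some~$k$, every component of~$f^{-k}(B)$ lies in a ball of radius~$\rho_0$ centered in~$J(f)$.
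Since~$\beta s > 1$, the sums $\sum_{j = 0}^{n - 1} \diam(f^j(W))^s$ are bounded uniformly over all~$n$ and all components~$W$ of~$f^{-n}(B)$.

On each open set~$W'$, the function~$\varphi$ differs from a harmonic function by at most a fixed constant times~$\diam(W')^s$.
Indeed, if~$s > 1$ and~$W'$ is small, use the first order Taylor polynomial of~$\varphi$ in a conformal chart; otherwise use a constant.
Apply this to each~$f^j(W)$, compose with~$f^j$, and add.
It follows that~$S_n(\varphi)$ is at a uniformly bounded distance from a harmonic function on~$f^{-n}(B)$, so Theorem~\ref{t:criterion} applies.
\end{proof}

\end{document}
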